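\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Osc}{\mathrm{Osc}_1}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Lip}{\ensuremath{(\mathrm{Lip}(\Phi))}}
\newcommand{\Cont}{\ensuremath{(\mathrm{Cont}(\Phi))}}

\title{A Short Proof of the Stability and the Uniform Approximation of Branching Distribution Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exponential stability theorem of Caron, Del Moral, Pace and Vo for the measure-valued equations of multi-target filtering, and of their time-uniform error bounds for particle approximations. One induction shows that the weak Lipschitz constants of the semigroup are bounded by the powers of an explicit $2\times2$ matrix. Both theorems follow, with constants at least as good as the original ones, under a weaker coupling condition which cannot be relaxed in general.

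\medskip
\noindent\textbf{Keywords:} measure-valued equations, multi-target filtering, semigroup stability, functional contraction inequalities, small-gain condition, particle filters.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider measurable spaces $E_n$, $n\geq0$, and finite positive measures $\gamma_n$ on $E_n$ that evolve according to
\begin{equation}\label{model}
\gamma_n(dy)=\int\gamma_{n-1}(dx)\,Q_{n,\gamma_{n-1}}(x,dy),
\end{equation}
where each $Q_{n,\gamma}$ is a bounded positive kernel. Write $\Pa(E_n)$ for the set of probability measures on $E_n$. Separating the mass $\gamma_n(1)$ from the distribution $\eta_n=\gamma_n/\gamma_n(1)\in\Pa(E_n)$ turns \eqref{model} into a system of two coupled equations,
\begin{equation}\label{flow}
(\gamma_n(1),\eta_n)=\Gamma_n(\gamma_{n-1}(1),\eta_{n-1}),\qquad \Gamma_n=(\Gamma^1_n,\Gamma^2_n).
\end{equation}
Its semigroup is $\Gamma_{p,n}=(\Gamma^1_{p,n},\Gamma^2_{p,n})=\Gamma_n\circ\dots\circ\Gamma_{p+1}$, with $\Gamma_{p,p}$ the identity.

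F.~Caron, P.~Del Moral, M.~Pace and B.-N.~Vo \cite{cdpv} proved that this system forgets its initial condition exponentially fast, provided that each equation does so when the other variable is frozen and that the coupling is weak. They deduced that the errors of particle approximations stay bounded in time. For Feynman-Kac flows, in which $\Gamma^2_n$ does not depend on the mass, results of this type can be found in \cite{dg,fk} and in the recent article \cite{dmg}. Branching flows with spontaneous births are studied in \cite{cddp}.

The argument of \cite{cdpv} is the only one we know for the general theorems. It has three stages. Telescoping sums give two coupled convolution inequalities (Lemma~5.1 there; our numbering follows the arXiv version). Repeated substitution turns these into sums over all increasing chains of intermediate times (Proposition~3.3, proved in Section~5.3). The chain sums are then estimated, in two cases according to which equation forgets faster (Lemma~3.4).

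We replace these three stages by a single induction, the proof of Proposition~\ref{main}. The idea is to switch off the coupling at time $q$ and to bound the resulting errors at \emph{all} later times. When $q$ increases by one, these bounds are multiplied by a fixed $2\times2$ matrix. No convolution or chain sum appears, and the two forgetting rates need not be compared.

The ingredients have precedents. Discounted distances between future trajectories are the classical way to construct Lyapunov functions for stable systems; see \cite{yosh}, and \cite{trk} for converse theorems in discrete time. Comparison with a nonnegative matrix goes back to R.~Bellman \cite{bell} and A.~I.~Perov \cite{perov}. Our coupling condition is the linear small-gain condition of control theory; see \cite{jw}, and \cite{cn,ngg} for versions concerning pairs of trajectories. These theories work with distances. A bound in total variation distance is not enough here, since an empirical measure is at distance one from every nonatomic law. We therefore run the induction directly on the weak Lipschitz inequalities of \cite{cdpv}. The one-step increments that we estimate are, up to exchanging the two trajectories, the summands in Lemma~5.1 of \cite{cdpv}. No result from any of these works is used in our proofs.

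Section~\ref{models} recalls the motivating filters and Section~\ref{statements} states the two theorems. Section~\ref{semigroup} sets up the weak Lipschitz inequalities and derives the finite horizon error bounds. Section~\ref{contraction} contains the induction, the proofs of the time-uniform statements, and a comparison with the constants of \cite{cdpv}.

\subsection{Measure-valued systems in multi-target tracking}\label{models}

Let $M_{n+1}$ be the Markov transition of the targets and $\mu_{n+1}$ a birth measure. The Bernoulli filter follows a single target which may be absent. With a survival probability $s_n$ and a likelihood function $g_n$, it reads
\[
\gamma_{n+1}(f)=\frac{\gamma_n\big(g_ns_nM_{n+1}(f)\big)+(1-\gamma_n(1))\,\mu_{n+1}(f)}{\gamma_n(g_n)+1-\gamma_n(1)}.
\]
The Probability Hypothesis Density (PHD) filter of R.~Mahler \cite{mahler} approximates the intensity of a random population of targets by
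\[
\gamma_{n+1}(f)=\gamma_n\big(g_{n,\gamma_n}M_{n+1}(f)\big)+\mu_{n+1}(f),
\]
where the likelihood $g_{n,\gamma_n}$ depends on the current measure. Both equations have the form \eqref{model}. Parameter ranges in which they satisfy the hypotheses below are given in Sections~3.3 and~3.4 of \cite{cdpv}. The present article concerns the general theorems, and we do not repeat those computations.

\subsection{Statement of the main results}\label{statements}

Let $\Osc(E)$ be the set of measurable functions $f$ on $E$ with $\osc(f):=\sup f-\inf f\leq1$, and let $\|\eta-\eta'\|_\tv=\sup_{f\in\Osc(E)}|(\eta-\eta')(f)|$. For a signed measure $\mu$ on $E$ and a positive measure $\Sigma$ on bounded test functions, put
\[
|\mu|_\Sigma:=\int|\mu(\varphi)|\,\Sigma(d\varphi).
\]
If $\Omega$ is a probability measure on $\Osc(E)$ and $\eta,\eta'\in\Pa(E)$, then
\begin{equation}\label{tv}
|\eta-\eta'|_\Omega\leq\|\eta-\eta'\|_\tv\leq1.
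\end{equation}
For a kernel $\Sigma(f,d\varphi)$ we write $\Sigma(f)$ for the measure $\Sigma(f,\cdot)$. We keep the measurability conventions that are tacit in \cite{cdpv}: measures on test functions depend measurably on their parameters and are carried by jointly measurable families of functions, so that Fubini's theorem applies. Mixtures and compositions preserve these properties.

Throughout, $z=(u,\eta)$ and $z'=(u',\eta')$ denote pairs made of a mass and a probability measure. The first two conditions concern a single step of \eqref{flow}.

\medskip
\noindent$(H_1)$ \emph{There are compact sets $I_n\subset(0,\infty)$, with $\gamma_0(1)\in I_0$, such that $\Gamma_n$ maps $Z_{n-1}$ into $Z_n$, where $Z_n:=I_n\times\Pa(E_n)$.}

\medskip
\noindent$(H_2)$ \emph{For $n\geq1$, $z,z'\in Z_{n-1}$ and $f\in\Osc(E_n)$,
\begin{equation}\label{H2}
\begin{aligned}
|\Gamma^1_n(z)-\Gamma^1_n(z')|&\leq c(n)\,|u-u'|+|\eta-\eta'|_{\Sigma^1_{n,z'}},\\
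|[\Gamma^2_n(z)-\Gamma^2_n(z')](f)|&\leq c(n)\,|u-u'|+|\eta-\eta'|_{\Sigma^2_{n,z'}(f)}.
\end{aligned}
\end{equation}
Here $c(n)<\infty$, and the integrals of $\osc(\varphi)$ under the bounded measures $\Sigma^1_{n,z'}$ and $\Sigma^2_{n,z'}(f)$ are at most some finite constants $\delta(\Sigma^1_n)$ and $\delta(\Sigma^2_n)$, independent of $z'$ and $f$.}

\medskip
In \cite{cdpv}, $(H_1)$ is expressed through bounds on $\eta Q_{n,u\eta}(1)$, whose role is to provide the invariant sets $Z_n$.

The next two conditions concern the frozen equations. Given sequences $\nu=(\nu_n)$ and $m=(m_n)$ with $\nu_n\in\Pa(E_n)$ and $m_n\in I_n$, set
\[
\Phi^1_{p,n,\nu}=\Gamma^1_n(\cdot,\nu_{n-1})\circ\dots\circ\Gamma^1_{p+1}(\cdot,\nu_p),\qquad
\Phi^2_{p,n,m}=\Gamma^2_n(m_{n-1},\cdot)\circ\dots\circ\Gamma^2_{p+1}(m_p,\cdot).
\]
Both maps are the identity when $n=p$. Fix constants $c_i,\tau_i\in[0,\infty)$ and $\rho_i\in(0,1)$, $i=1,2$.

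\medskip
\noindent\Lip\ \emph{For all $\nu$, $m$, $p\leq n$, $z,z'\in Z_p$ and $f\in\Osc(E_n)$,
\begin{align}
|\Phi^1_{p,n,\nu}(u)-\Phi^1_{p,n,\nu}(u')|&\leq c_1\rho_1^{n-p}\,|u-u'|,\label{L1}\\
|[\Phi^2_{p,n,m}(\eta)-\Phi^2_{p,n,m}(\eta')](f)|&\leq c_2\rho_2^{n-p}\,|\eta-\eta'|_{\Omega^2_{p,n,m,\eta'}(f)},\label{L2}
\end{align}
where $\Omega^2_{p,n,m,\eta'}$ is a Markov transition from $\Osc(E_n)$ into $\Osc(E_p)$.}

\medskip
\noindent\Cont\ \emph{For all $n\geq1$ and $z,z'\in Z_{n-1}$,
\begin{align}
|\Gamma^1_n(u,\eta)-\Gamma^1_n(u,\eta')|&\leq\tau_1\,|\eta-\eta'|_{\Omega^1_{n,\eta'}},\label{C1}\\
\|\Gamma^2_n(u,\eta)-\Gamma^2_n(u',\eta)\|_\tv&\leq\tau_2\,|u-u'|,\label{C2}
\end{align}
where $\Omega^1_{n,\eta'}$ is a probability measure on $\Osc(E_{n-1})$.}

\medskip
The strength of the coupling is measured by $\kappa:=c_1c_2\tau_1\tau_2$, and we require
\begin{equation}\label{gain}
D:=(1-\rho_1)(1-\rho_2)-\kappa>0.
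\end{equation}

Write $\rho_+=\rho_1\vee\rho_2$ and $\rho_-=\rho_1\wedge\rho_2$. The hypotheses of Theorem~1.1 of \cite{cdpv} are made precise in Lemma~3.4 of that article. They are \Lip\ and \Cont, with $\rho_i=e^{-\lambda_i}$ and with $\Omega^2$ independent of $m$, together with
\begin{equation}\label{old}
\rho_1\neq\rho_2\qquad\text{and}\qquad\kappa\leq(1-\rho_+)(\rho_+-\rho_-).
\end{equation}
Since $\rho_+-\rho_-<1-\rho_-$, condition \eqref{old} implies \eqref{gain}. The following statements therefore contain Theorems~1.1 and~1.2 of \cite{cdpv}.

\begin{theo}\label{stab}
Assume $(H_1)$, \Lip, \Cont\ and \eqref{gain}. There are $c<\infty$ and $\lambda>0$, depending only on $(c_i,\rho_i,\tau_i)_{i=1,2}$, such that for all $p\leq n$ and $z,z'\in Z_p$,
\[
|\Gamma^1_{p,n}(z)-\Gamma^1_{p,n}(z')|\vee\|\Gamma^2_{p,n}(z)-\Gamma^2_{p,n}(z')\|_\tv
\leq c\,e^{-\lambda(n-p)}\big(|u-u'|+\|\eta-\eta'\|_\tv\big).
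\]
\end{theo}

The last factor is at most $1+\sup_p\mathrm{diam}(I_p)$, and in \cite{cdpv} it is absorbed into $c$. That formulation presupposes bounded diameters, as the case $n=p$ shows.

An \emph{$N$-approximation model} is a sequence of random measures $\gamma^N_n=\gamma^N_n(1)\,\eta^N_n$, with $\eta^N_n\in\Pa(E_n)$, such that $\gamma^N_0(1)=\gamma_0(1)$, $\eta^N_0=\eta_0+W^N_0/\sqrt N$, and for $n\geq1$
\begin{equation}\label{approx}
\gamma^N_n(1)=\Gamma^1_n\big(\gamma^N_{n-1}(1),\eta^N_{n-1}\big),\qquad
\eta^N_n=\Gamma^2_n\big(\gamma^N_{n-1}(1),\eta^N_{n-1}\big)+\frac{1}{\sqrt N}\,W^N_n.
\end{equation}
The conditional law of the local error $W^N_n$ given $\Fa^N_{n-1}=\sigma(\eta^N_p,\,p<n)$ is required to satisfy
\begin{equation}\label{local}
\EE\big(|W^N_n(\varphi)|^r\bigm|\Fa^N_{n-1}\big)^{1/r}\leq a_r\qquad\text{for all }\varphi\in\Osc(E_n),\ r\geq1,
\end{equation}
with finite constants $a_r$ depending only on $r$. As $W^N_n$ vanishes on constants, \eqref{local} follows from the same bound for $\sup|\varphi|\leq1$, which is the form assumed in \cite{cdpv}. We do not need $W^N_n$ to be centered. The global errors are
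\[
V^{\gamma,N}_n=\sqrt N\,(\gamma^N_n-\gamma_n),\qquad V^{\eta,N}_n=\sqrt N\,(\eta^N_n-\eta_n).
\]

\begin{theo}\label{unif}
Assume $(H_1)$ and $(H_2)$.
\begin{enumerate}
\item[(i)] Each $\Gamma_{p,n}$ satisfies inequalities of the form \eqref{H2}, for some measures $\Sigma^1_{p,n,z'}$ and $\Sigma^2_{p,n,z'}(f)$ with finite constants $\delta(\Sigma^i_{p,n})$. For any such choice of measures, any $N$-approximation model, $N\geq1$, $r\geq1$ and $f\in\Osc(E_n)$,
\begin{equation}\label{Lr}
\EE\big(|V^{\gamma,N}_n(1)|^r\big)^{1/r}\leq a_r\sum_{p=0}^n\delta(\Sigma^1_{p,n}),\qquad
\EE\big(|V^{\eta,N}_n(f)|^r\big)^{1/r}\leq a_r\sum_{p=0}^n\delta(\Sigma^2_{p,n}).
\end{equation}
\item[(ii)] Under the hypotheses of Theorem~\ref{stab}, the measures can be chosen so that
\[
\sup_{n\geq0}\sum_{p=0}^n\delta(\Sigma^1_{p,n})\leq\frac{c_1c_2\tau_1}{D},\qquad
\sup_{n\geq0}\sum_{p=0}^n\delta(\Sigma^2_{p,n})\leq\frac{c_2(1-\rho_1)}{D}.
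\]
In particular the bounds \eqref{Lr} are uniform in time.
\end{enumerate}
\end{theo}

\section{Semigroup description}\label{semigroup}

\subsection{Lipschitz regularity properties}

Only two numbers matter in an inequality such as \eqref{H2}, and the following notation records them.

\begin{defi}
Fix $p$ and a reference point $z'\in Z_p$. Let $F(z,f)$ be a real function of $z\in Z_p$ and $f\in\Osc(E_n)$, and let $(\alpha,\beta)$ be a nonnegative row vector. We write $F\preceq(\alpha,\beta)$ if there is a Markov transition $\Omega$ from $\Osc(E_n)$ into $\Osc(E_p)$, \emph{not depending on $z$}, such that
\[
|F(z,f)|\leq\alpha\,|u-u'|+\beta\,|\eta-\eta'|_{\Omega(f)}\qquad\text{for all $z$ and $f$.}
\]
A function of $z$ alone is regarded as constant in $f$. The single probability measure $\Omega(0)$ then suffices.

A nonnegative $2\times2$ matrix $L$ with rows $R$ and $S$ is a \emph{Lipschitz matrix} of $\Gamma_{p,n}$ if, for every $z'\in Z_p$,
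\[
\Gamma^1_{p,n}(z)-\Gamma^1_{p,n}(z')\preceq R\qquad\text{and}\qquad[\Gamma^2_{p,n}(z)-\Gamma^2_{p,n}(z')](f)\preceq S.
\]
\end{defi}

This is a reformulation of \eqref{H2}. In one direction, taking $\Sigma=\beta\,\Omega$ shows that a Lipschitz matrix $L$ of $\Gamma_{p,n}$ gives inequalities of the form \eqref{H2} with
\begin{equation}\label{column}
\delta(\Sigma^1_{p,n})=L_{12},\qquad\delta(\Sigma^2_{p,n})=L_{22}.
\end{equation}
In the other direction, if $\int\osc(\varphi)\,\Sigma(d\varphi)\leq\delta$, there is a probability measure $\Omega$ on $\Osc$ such that
\begin{equation}\label{normal}
|\eta-\eta'|_\Sigma=\delta\,|\eta-\eta'|_\Omega\qquad\text{for all $\eta,\eta'$.}
\end{equation}
For $\delta>0$, take the image of $\delta^{-1}\osc(\varphi)\,\Sigma(d\varphi)$ under $\varphi\mapsto\varphi/\osc(\varphi)$, and place any missing mass on the zero function. For $\delta=0$ both sides vanish.

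We need one rule for computing with the relation $\preceq$.

\begin{lem}\label{rule}
Let $F\preceq R$ and $G\preceq S$. Suppose that
\[
|H(z,f)|\leq a\,|F(z,f)|+b\int|G(z,\varphi)|\,K(f,d\varphi),
\]
where $a,b\geq0$ are constants and $K$ is a Markov transition not depending on $z$. Then $H\preceq aR+bS$.
\end{lem}

\begin{proof}
Let $\Omega_F,\Omega_G$ be the transitions attached to $F,G$, and let $\beta_F,\beta_G$ be the second entries of $R,S$. Insert the bounds on $F$ and $G$. The result is the required bound on $H$, with the transition $(a\beta_F\,\Omega_F+b\beta_G\,K\Omega_G)/(a\beta_F+b\beta_G)$. If the denominator vanishes, any transition will do.
\end{proof}

\subsection{Proof of Theorem \ref{unif}(i)}

This part is standard. We follow Sections~2.3 and~2.4 of \cite{cdpv}, and the error decomposition is the usual one for Feynman-Kac models \cite{dg,fk}.

By $(H_2)$ and \eqref{normal}, $\Gamma_n$ has the Lipschitz matrix $L_n$ with rows $(c(n),\delta(\Sigma^i_n))$, $i=1,2$. The identity matrix is a Lipschitz matrix of $\Gamma_{p,p}$. Suppose that $L$ is one of $\Gamma_{p,n-1}$, and apply \eqref{H2} at the points $\Gamma_{p,n-1}(z)$ and $\Gamma_{p,n-1}(z')$. The measures which appear do not depend on $z$, so Lemma~\ref{rule} shows that $L_nL$ is a Lipschitz matrix of $\Gamma_{p,n}$. The first assertion follows by induction.

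For the second, put $z^N_p=(\gamma^N_p(1),\eta^N_p)$, $\hat z_0=(\gamma_0(1),\eta_0)$, and $\hat z_p=\Gamma_p(z^N_{p-1})$ for $p\geq1$. Since $\Gamma_{p,n}(\hat z_p)=\Gamma_{p-1,n}(z^N_{p-1})$ for $p\geq1$,
\[
z^N_n-(\gamma_n(1),\eta_n)=\sum_{p=0}^n\big[\Gamma_{p,n}(z^N_p)-\Gamma_{p,n}(\hat z_p)\big].
\]
By \eqref{approx}, the points $z^N_p$ and $\hat z_p$ have the same mass, and their distributions differ by $W^N_p/\sqrt N$. Taking $\hat z_p$ as the reference point and using \eqref{normal}, we obtain
\[
|V^{\eta,N}_n(f)|\leq\sum_{p=0}^n\delta(\Sigma^2_{p,n})\,|W^N_p|_{\Omega_p},
\]
where $\Omega_p$ is an $\Fa^N_{p-1}$-measurable probability measure on $\Osc(E_p)$. Jensen's inequality and \eqref{local} give
\[
\EE\big(|W^N_p|^r_{\Omega_p}\bigm|\Fa^N_{p-1}\big)\leq\int\EE\big(|W^N_p(\varphi)|^r\bigm|\Fa^N_{p-1}\big)\,\Omega_p(d\varphi)\leq a_r^r.
\]
Minkowski's inequality now yields the second bound in \eqref{Lr}. The same lines with $\Sigma^1$ in place of $\Sigma^2$ yield the first.\qed

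\section{Functional contraction inequalities}\label{contraction}

\subsection{Stability properties}

The remaining assertions all come from the next proposition, which needs no smallness assumption.

\begin{prop}\label{main}
Assume $(H_1)$, \Lip\ and \Cont. For all $p\leq n$, the map $\Gamma_{p,n}$ has the Lipschitz matrix
\[
A^{n-p}\,\diag(c_1,c_2),\qquad\text{where}\qquad A=\begin{pmatrix}\rho_1&c_1\tau_1\\ c_2\tau_2&\rho_2\end{pmatrix}.
\]
\end{prop}

\begin{proof}
Fix $p$ and $z'\in Z_p$, and write $(m_q,\nu_q)=\Gamma_{p,q}(z)$ and $(m'_q,\nu'_q)=\Gamma_{p,q}(z')$. We freeze both equations along the reference trajectory, setting $\Phi^1_{q,n}=\Phi^1_{q,n,\nu'}$ and $\Phi^2_{q,n}=\Phi^2_{q,n,m'}$. For $p\leq q\leq n$, consider the following functions of $z$:
\[
X_{q,n}=\Phi^1_{q,n}(m_q)-m'_n,\qquad Y_{q,n}=\Phi^2_{q,n}(\nu_q)-\nu'_n.
\]
These are the errors at time $n$ when the coupling is switched off at time $q$. Let $R_q$ and $S_q$ be the rows of $A^{q-p}\diag(c_1,c_2)$. We prove by induction on $q$ that
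\begin{equation}\label{claim}
X_{q,n}\preceq\rho_1^{n-q}R_q\qquad\text{and}\qquad Y_{q,n}(f)\preceq\rho_2^{n-q}S_q\qquad\text{for all }n\geq q.
\end{equation}
The case $n=q$ is the proposition.

For $q=p$, \eqref{claim} is condition \Lip, because $m'_n=\Phi^1_{p,n}(u')$ and $\nu'_n=\Phi^2_{p,n}(\eta')$.

Assume \eqref{claim} for some $q$, and let $n\geq q+1$. By definition,
\begin{align*}
X_{q+1,n}-X_{q,n}&=\Phi^1_{q+1,n}\big(\Gamma^1_{q+1}(m_q,\nu_q)\big)-\Phi^1_{q+1,n}\big(\Gamma^1_{q+1}(m_q,\nu'_q)\big),\\
Y_{q+1,n}-Y_{q,n}&=\Phi^2_{q+1,n}\big(\Gamma^2_{q+1}(m_q,\nu_q)\big)-\Phi^2_{q+1,n}\big(\Gamma^2_{q+1}(m'_q,\nu_q)\big).
\end{align*}
Apply \eqref{L1} and \eqref{C1} to the first line, and \eqref{L2}, \eqref{tv} and \eqref{C2} to the second. Since $\nu_q-\nu'_q=Y_{q,q}$ and $m_q-m'_q=X_{q,q}$, this gives
\begin{equation}\label{step}
\begin{aligned}
|X_{q+1,n}|&\leq|X_{q,n}|+c_1\tau_1\,\rho_1^{n-q-1}\int|Y_{q,q}(\varphi)|\,\Omega^1_{q+1,\nu'_q}(d\varphi),\\
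|Y_{q+1,n}(f)|&\leq|Y_{q,n}(f)|+c_2\tau_2\,\rho_2^{n-q-1}\,|X_{q,q}|.
\end{aligned}
\end{equation}
The measure $\Omega^1_{q+1,\nu'_q}$ does not depend on $z$. Hence, by Lemma~\ref{rule},
\[
X_{q+1,n}\preceq\rho_1^{n-q-1}\,(\rho_1R_q+c_1\tau_1S_q),\qquad
Y_{q+1,n}(f)\preceq\rho_2^{n-q-1}\,(c_2\tau_2R_q+\rho_2S_q).
\]
The vectors in parentheses are $R_{q+1}$ and $S_{q+1}$.
\end{proof}

\subsection{Proof of Theorems \ref{stab} and \ref{unif}(ii)}

The eigenvalues of $A$ are the roots of $(t-\rho_1)(t-\rho_2)=\kappa$. They are real and have a positive sum, so the spectral radius is the larger root
\[
\theta=\tfrac12\Big(\rho_1+\rho_2+\sqrt{(\rho_1-\rho_2)^2+4\kappa}\Big)\geq\rho_+.
\]
The function $(t-\rho_1)(t-\rho_2)$ is increasing on $[\rho_+,\infty)$. Thus \eqref{gain} says exactly that $\theta<1$, and the entries of $A^k$ then decay geometrically. Theorem~\ref{stab} follows from Proposition~\ref{main} and \eqref{tv}, on taking the supremum over $f$.

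By \eqref{column}, the same proposition provides measures for which, entrywise,
\[
\sum_{p=0}^n\begin{pmatrix}\delta(\Sigma^1_{p,n})\\ \delta(\Sigma^2_{p,n})\end{pmatrix}
=\sum_{k=0}^nA^k\begin{pmatrix}0\\ c_2\end{pmatrix}
\leq(\mathrm{Id}-A)^{-1}\begin{pmatrix}0\\ c_2\end{pmatrix}
=\frac{c_2}{D}\begin{pmatrix}c_1\tau_1\\ 1-\rho_1\end{pmatrix}.
\]
This is Theorem~\ref{unif}(ii).\qed

\subsection{Explicit constants}

Both theorems are now proved. We check here that the shorter argument loses none of the quantitative information in \cite{cdpv}.

\begin{lem}\label{powers}
If $t\geq\theta$ and $t>\rho_-$, then for every $k\geq0$, entrywise,
\begin{equation}\label{explicit}
A^k\,\diag(c_1,c_2)\leq t^k\begin{pmatrix}c_1&c_1c_2\tau_1/(t-\rho_-)\\ c_1c_2\tau_2/(t-\rho_-)&c_2\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
The statement is symmetric in the two indices, so let $\rho_1=\rho_-$. Put $v_1=c_1\tau_1/(t-\rho_1)$ and $w_1=c_2\tau_2/(t-\rho_1)$. Since $(t-\rho_1)(t-\rho_2)\geq\kappa$, the column $v=(v_1,1)^{\top}$ and the row $w=(w_1,1)$ satisfy $Av\leq tv$ and $wA\leq tw$. Therefore $A^kv\leq t^kv$ and $wA^k\leq t^kw$. All entries being nonnegative,
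\[
(A^k)_{12}\leq t^kv_1,\qquad(A^k)_{21}\leq t^kw_1,\qquad(A^k)_{22}\leq t^k,\qquad(A^k)_{11}\,v_1\leq t^kv_1.
\]
If $v_1=0$, then $A$ is triangular and $(A^k)_{11}=\rho_1^k\leq t^k$ as well.
\end{proof}

In particular, Theorem~\ref{stab} holds with $e^{-\lambda}=\theta$ whenever $\kappa>0$ or $\rho_1\neq\rho_2$.

In our notation, Lemma~3.4 of \cite{cdpv} assumes \eqref{old} and gives the Lipschitz matrix $t^{n-p}(c^{i,j})$, where
\[
t=\rho_++\frac{\kappa}{\rho_+-\rho_-},\qquad c^{1,1}\geq c_1,\quad c^{1,2}=\frac{c_1c_2\tau_1}{t-\rho_1},\quad c^{2,1}=\frac{c_1c_2\tau_2}{\rho_+-\rho_-},\quad c^{2,2}=c_2.
\]
This value of $t$ satisfies $t\geq\rho_+>\rho_-$ and $(t-\rho_+)(t-\rho_-)\geq\kappa$, so Lemma~\ref{powers} applies to it. Each entry of the matrix in \eqref{explicit} is at most the corresponding $c^{i,j}$. We thus recover these four estimates and, by summing over $k$, the mean error bounds in that lemma. When equality holds in \eqref{old}, the formula above gives $t=1$, whereas $\theta$ is still smaller than one.

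\begin{rem}
Proposition~3.3 of \cite{cdpv} allows arbitrary coefficients $a^i_{p,n}$ and $\tau^i_n$ in place of $c_i\rho_i^{n-p}$ and $\tau_i$. In that setting \eqref{step} holds with the factors $\bar a^i_{q,n}=\tau^i_{q+1}a^i_{q+1,n}$. Summing it over $q$ and applying Lemma~\ref{rule}, by induction on $n$, gives a Lipschitz matrix of $\Gamma_{p,n}$ whose rows are defined by
\[
R_n=(a^1_{p,n},0)+\sum_{p\leq q<n}\bar a^1_{q,n}S_q,\qquad
S_n=(0,a^2_{p,n})+\sum_{p\leq q<n}\bar a^2_{q,n}R_q.
\]
The chain sums of that proposition are the solution of this recursion written out in full.
\end{rem}

\begin{rem}
It is useful that the transition in \eqref{L2} may depend on $m$. For the Bernoulli filter, $\Phi^2_{p,n,m}(\eta)=\eta Q/\eta Q(1)$, with a positive kernel $Q$ that depends on $m_p,\dots,m_{n-1}$. Then
\[
[\Phi^2_{p,n,m}(\eta)-\Phi^2_{p,n,m}(\eta')](f)=\frac{1}{\eta Q(1)}\,(\eta-\eta')\Big(Q\big[f-\Phi^2_{p,n,m}(\eta')(f)\big]\Big),
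\]
and the test function on the right involves the masses. This costs nothing in Proposition~\ref{main}, because only the masses of the reference trajectory are frozen.
\end{rem}

\subsection{A two-state model}

We finish by showing that, for $c_1=c_2=1$ and any values of $\rho_i$ and $\tau_i$, neither condition \eqref{gain} nor the rate $\theta$ can be improved.

Take $E_n=\{0,1\}$ and $I_n=[1,2]$, and identify $(u,\eta)$ with the column $x=(u-1,\eta(\{1\}))^{\top}\in[0,1]^2$. In these coordinates let $\Gamma_n(x)=(Ax)\wedge1$, the minimum being taken in each coordinate. This flow has the form \eqref{model}, with $Q_{n,u\eta}(y,\cdot)=u^{-1}\,\Gamma^1_n(u,\eta)\,\Gamma^2_n(u,\eta)$. Since $s\mapsto s\wedge1$ is $1$-Lipschitz, \Lip\ and \Cont\ hold, every measure $\Omega$ being the Dirac mass at the indicator function of $\{1\}$.

The origin is a fixed point. Let $x\in[0,1]^2$ be a nonzero, nonnegative eigenvector of $A$ for the eigenvalue $\theta$. If $\theta<1$, its trajectory is $\theta^nx$, so no faster rate is possible. If $\theta\geq1$, then $\Gamma_n(x)\geq x$, and by monotonicity the trajectory stays above $x$ at all times. The flow then never forgets its initial condition.

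\end{document}
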